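\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\def\S{\mathbb S}
\def\R{\mathbb R}
\def\M{\mathcal M}
\def\J{\mathcal J}
\def\p{\partial}
\def\eps{\varepsilon}

\begin{document}

\title[Convexity of the speed and flow by Gauss curvature]
{Convexity of the speed and the Gauss curvature flow to the Aleksandrov and dual Minkowski problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Sheng and Wang that, for $\alpha\ge n+1$,
the flow of convex hypersurfaces in $\R^{n+1}$ with speed $fr^\alpha K$ exists for all time
and converges after normalisation to a soliton.
In this range the speed is a convex function of $f^{1/\alpha}r$ and $K^{-1/n}$.
The maximum principle therefore applies to the sum of the principal radii itself,
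and no auxiliary function is needed.
In the Aleksandrov case $\alpha=n+1$ the uniform estimate comes from a comparison of level sets,
without generalised solutions.
The convergence is exponential in every case.
\end{abstract}

\maketitle

\section{Introduction}

The Gauss curvature flow goes back to Firey's model for the wearing of stones \cite{Fir74}.
Tso \cite{Tso85} showed that it shrinks a convex hypersurface to a point,
and the roundness of that point was established in \cite{And99,GN17,BCD17}.
When the speed is also allowed to depend on the normal and on the position,
the limiting shapes solve prescribed curvature problems.
The Minkowski problem was treated in this way in \cite{CW00}.
Li, Sheng and Wang \cite{LSW} did the same for the Aleksandrov problem \cite{Ale42}
and for the dual Minkowski problem of Huang, Lutwak, Yang and Zhang \cite{HLYZ16}.
Our purpose is to simplify the proof of their main convergence theorem.

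Throughout, $n\ge1$, $f$ is a smooth positive function on $\S^n$, and
$\M_0=X_0(\S^n)\subset\R^{n+1}$ is a smooth, closed, uniformly convex hypersurface
with the origin in its interior. The flow in question is
\begin{equation}\label{flow}
 \p_tX=-f(\nu)\,r^\alpha K\,\nu,\qquad X(\cdot,0)=X_0 .
\end{equation}
Here $r=|X|$, and $\nu$ and $K$ are the outer unit normal and the Gauss curvature of $\M_t=X(\S^n,t)$.
We always assume that
$$q:=n+1-\alpha\le0 .$$
Given $\phi_0>0$, let $\phi(t)=(\phi_0^q-qt)^{1/q}$ if $q<0$, and $\phi(t)=\phi_0e^{-t}$ if $q=0$.
The normalised hypersurfaces and the normalised time are
\begin{equation}\label{rescale}
 \widetilde\M_\tau=\phi(t)^{-1}\M_t,\qquad \tau=\log\big(\phi_0/\phi(t)\big).
\end{equation}
As $t$ runs through $[0,\infty)$ so does $\tau$, and $\phi$ decreases to $0$.

We write $u$ for the support function and $\rho$ for the radial function of a convex hypersurface.
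By a \emph{soliton} we mean a smooth, closed, uniformly convex hypersurface
which encloses the origin and satisfies
\begin{equation}\label{soliton}
 f\,r^\alpha K=u .
\end{equation}
The associated functional, from \cite{HLYZ16}, is
\begin{equation}\label{J}
 \J(\M)=\int_{\S^n}f\log u\,dx-
 \begin{cases}
 \frac1q\int_{\S^n}\rho^q\,d\xi &\text{if } q<0,\\[3pt]
 \int_{\S^n}\log\rho\,d\xi &\text{if } q=0.
 \end{cases}
\end{equation}
It is defined on all closed convex hypersurfaces enclosing the origin, smooth or not.
We say that $\widetilde\M_\tau$ \emph{converges exponentially} to $\M_\infty$ if there is $\gamma>0$
such that the support functions satisfy
$\|\widetilde u(\cdot,\tau)-u_\infty\|_{C^k(\S^n)}\le C_ke^{-\gamma\tau}$ for every $k$.
Put $o_n=|\S^n|$.

The following three statements contain Theorems 1.1--1.3 of \cite{LSW}.

\begin{theorem}\label{thmA}
Let $f\equiv1$ and $\alpha\ge n+1$. If $\alpha=n+1$, choose
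$\log\phi_0=o_n^{-1}\int_{\S^n}\log\rho_0$, where $\rho_0$ is the radial function of $\M_0$.
Then \eqref{flow} has a unique smooth solution on $[0,\infty)$. It shrinks to the origin,
and $\widetilde\M_\tau$ converges exponentially to the unit sphere about the origin.
\end{theorem}

\begin{theorem}\label{thmB}
Let $\alpha>n+1$. Then \eqref{flow} has a unique smooth solution on $[0,\infty)$. It shrinks to the origin,
and $\widetilde\M_\tau$ converges exponentially to a soliton.
This is the only soliton, and it minimises $\J$.
\end{theorem}

For $\alpha=n+1$ one needs Aleksandrov's conditions. With $d\mu=f\,dx$ they read
\begin{align}
 &\mu(\S^n)=o_n,\label{A1}\\
 &\mu(\omega)+|\omega^*|<o_n\quad\text{for all closed convex $\omega\subset\S^n$, $\omega\ne\emptyset,\S^n$},\label{A2}
\end{align}
where $\omega^*=\{\xi\in\S^n: x\cdot\xi\le0\text{ for all }x\in\omega\}$,
and a convex subset of $\S^n$ is the intersection of $\S^n$ with a convex cone.
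It makes no difference to require that $\omega$ lie in an open hemisphere.
Otherwise $\omega^*$ has empty interior, so that $|\omega^*|=0$, and \eqref{A2} follows from \eqref{A1} and $f>0$.

\begin{theorem}\label{thmC}
Let $\alpha=n+1$, and assume \eqref{A1} and \eqref{A2}.
Then \eqref{flow} has a unique smooth solution on $[0,\infty)$. It shrinks to the origin,
and $\widetilde\M_\tau$ converges exponentially to a soliton.
This is the only soliton up to dilation, and it minimises $\J$.
\end{theorem}

In \cite{LSW} the exponential rate is stated only for $f\equiv1$.
That paper also has results for $\alpha<n+1$, where the convergence fails without symmetry.
We do not consider that range.

Let us recall the earlier proofs.
In \cite{LSW} the Gauss curvature is bounded by Tso's method.
The principal curvatures are then estimated by passing to the polar hypersurfaces
and using an auxiliary function with two large parameters.
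For $\alpha=n+1$, the uniform estimate takes Aleksandrov's generalised solution as a barrier,
so it rests on his existence theorem.
Later papers such as \cite{LL20,CWX20} avoid the polar flow.
They keep Tso's estimate and work with $\log\lambda-A\log u+B|\nabla u|^2$,
where $\lambda$ is the largest principal radius. The generalised solution is still the barrier in \cite{CWX20}.
The closest work to ours is that of H.~Sheng, W.~Sheng and Yang \cite{SSY26},
on the speed $fr^\alpha\sigma_k$ with $\alpha>k+1$.
They bound the speed and obtain the exponential rate from the equation for $\p_t\log u$,
and our Lemma \ref{lemF} is their argument.
Their curvature estimate adapts that of \cite{LSW2}. It follows the largest principal radius
and absorbs the derivatives of $f$ in a quadratic form. Their theorem does not include the Aleksandrov case.

Our proof differs from these in two places.
\begin{itemize}
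\item[(i)] We write the speed as $a^\alpha D^{-n}$, with $a=f^{1/\alpha}r$ and $D=K^{-1/n}$.
For $\alpha>0$ this function of $(a,D)$ is convex exactly when $\alpha\ge n+1$.
Applying the Laplacian to the equation then bounds the sum of the principal radii directly (Lemma \ref{lemC2}).
There is no auxiliary function, no eigenvalue is differentiated, and no third order term has to be absorbed.
Since $f$ is part of $a$, the endpoint $\alpha=n+1$ needs no separate treatment.
\item[(ii)] For $\alpha=n+1$ we show that $\J$ controls $\max u/\min u$,
by comparing the level sets of $u$ and $\rho$ (Lemma \ref{lemJ}).
The existence and uniqueness of smooth solutions of the Aleksandrov problem are thus conclusions of the proof,
and are not used in it.
\end{itemize}

Several ideas are borrowed.
That the exponent $\alpha\ge k+1$ produces a good sign in the curvature estimate was exploited in \cite{LSW2,SSY26}.
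Estimating the trace by concavity is classical for elliptic problems of this type, see \cite{GL97,GM03}.
The improvement of \eqref{A2} by Hausdorff compactness is due to Bertrand \cite{Ber16};
for related bounds see \cite{Tre90,BLYZZ20}.
Lemma \ref{lemMono} is from \cite{LSW}, and Lemma \ref{lemMin} is the duality argument of optimal transport,
as in \cite{Oli07}.
The use of Harnack's inequality to get a rate follows \cite{Cao85,KSW12}.
We prove all the lemmas. Beyond textbook facts, we quote only Krylov's regularity theorem
and the Krylov--Safonov Harnack inequality.

Section 2 reduces the flow to a scalar equation.
The speed and the support function are estimated in Section 3, and the principal radii in Section 4.
Section 5 completes the proofs of the theorems.

\section{Preliminaries}

Let $\M$ be a smooth, closed, uniformly convex hypersurface enclosing the origin,
parametrised by its outer normal $x\in\S^n$.
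Subscripts $i,j,k$ refer to a local orthonormal frame $e_1,\dots,e_n$ on $\S^n$.
On scalar functions and on $X$ they denote covariant derivatives, and repeated indices are summed.
We have (see e.g.\ \cite{Urb91})
$$X=ux+\nabla u,\qquad r^2=u^2+|\nabla u|^2,\qquad b_{ij}:=u_{ij}+u\delta_{ij},\qquad K=1/\det b .$$
The eigenvalues of $b$ are the principal radii, and $\nabla_kb_{ij}$ is totally symmetric.
Let $(b^{ij})=b^{-1}$ and $\sigma=\operatorname{tr}b=\Delta u+nu$.
Differentiating $X$ twice gives
\begin{equation}\label{DX}
 X_i=b_{ij}e_j,\qquad \Delta X=\nabla\sigma-\sigma x .
\end{equation}
Commuting derivatives in $\Delta b_{ij}=\nabla_k\nabla_ib_{kj}$ on the unit sphere gives
\begin{equation}\label{Db}
 \Delta b_{ij}=\sigma_{ij}+nb_{ij}-\sigma\delta_{ij}.
\end{equation}

For any closed convex hypersurface enclosing the origin,
$\min\rho=\min u$, $\max\rho=\max u$, and
\begin{equation}\label{dual}
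 \rho(\xi)\,x\cdot\xi\le u(x)\qquad\text{for all }x,\xi\in\S^n .
\end{equation}
Equality holds if and only if $x$ is an outer normal at $\rho(\xi)\xi$.
For $\M$ as above this means that $\xi=X(x)/r(x)$, and we then say that $x$ and $\xi$ \emph{correspond}.
The correspondence is a diffeomorphism of $\S^n$.
The area element $\det b\,dx$ of $\M$ subtends the solid angle $d\xi=(u/r)\,r^{-n}\det b\,dx$.
Hence, setting
$$S=\frac{fr^\alpha}{\det b},\qquad F=\frac Su,$$
we have at corresponding points
\begin{equation}\label{jac}
 f\,dx=F\rho^q\,d\xi .
\end{equation}
Solitons are characterised by $F\equiv1$.

For uniformly convex hypersurfaces, \eqref{flow} is equivalent to the equation $u_t=-S$ for the support function.
Indeed $ux+\nabla u$ then has the required normal velocity,
and its tangential velocity is removed by a reparametrisation.
Since $\phi'=-\phi^{\alpha-n}$, the change of variables \eqref{rescale} turns this equation into
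\begin{equation}\label{nflow}
 u_t=u-S,\qquad\text{that is,}\qquad \p_t\log u=1-F .
\end{equation}
Here, and until further notice, we drop the tildes and write $t$ for $\tau$.
The linearisation of \eqref{nflow} has principal part $Sb^{ij}\nabla^2_{ij}$.
So \eqref{nflow} has a unique smooth solution with $u>0$ and $b>0$ on a maximal interval $[0,T)$.
The letters $c,C$ denote positive constants which depend only on $n,\alpha,f,\M_0,\phi_0$.
Whenever $q=0$ we assume \eqref{A1} and \eqref{A2}.

\begin{lemma}\label{lemMono}
Let $q=0$. Along \eqref{nflow}, $\int_{\S^n}(1-F)\,d\xi=0$,
the integral $\int_{\S^n}\log\rho\,d\xi$ is constant, and $\J$ is non-increasing.
\end{lemma}

\begin{proof}
The first claim is \eqref{jac} together with \eqref{A1}.
Let $x$ and $\xi$ correspond at a time $t>0$.
By \eqref{dual} the function $s\mapsto\log u(x,s)-\log\rho(\xi,s)$ has a minimum at $s=t$.
Thus $\p_t\log\rho=\p_t\log u=1-F$, and the second claim follows from the first.
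Finally, by \eqref{jac},
\[
 \frac{d\J}{dt}=\int_{\S^n}(1-F)F\,d\xi-\int_{\S^n}(1-F)\,d\xi=-\int_{\S^n}(1-F)^2d\xi\le0 .\qedhere
\]
\end{proof}

\section{A priori estimates I}

We begin with the speed, which can be estimated before anything is known about $u$.

\begin{lemma}\label{lemF}
On $\S^n\times[0,T)$ we have $c\le F\le C$ and $|F-1|\le Ce^{qt}$.
\end{lemma}

\begin{proof}
From $u_t=u(1-F)$ we get
\begin{align*}
 \p_tb_{ij}&=(1-F)b_{ij}-uF_{ij}-u_iF_j-u_jF_i,\\
 rr_t&=(1-F)r^2-uu_iF_i .
\end{align*}
Differentiating $\log F=\log f+\alpha\log r-\log u-\log\det b$ in $t$ therefore gives
\begin{equation}\label{eqF}
 F_t=Sb^{ij}F_{ij}+F\big(2b^{ij}u_j-\alpha r^{-2}uu_i\big)F_i+qF(F-1).
\end{equation}
This equation has the spatially constant solutions
$$y(t)=\big(1-e^{qt}+y_0^{-1}e^{qt}\big)^{-1},\qquad y_0>0 .$$
By the maximum principle, $F$ lies between the two with $y_0=\min F(\cdot,0)$ and $y_0=\max F(\cdot,0)$.
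Since $q\le0$, each $y(t)$ lies between $y_0$ and $1$, and $|y-1|=y\,|y_0^{-1}-1|\,e^{qt}$.
\end{proof}

For $q<0$ this already bounds $u$. For $q=0$ we use the following inequality, which does not involve the flow.

\begin{lemma}\label{lemJ}
Let $q=0$. There is $\eps\in(0,1)$, depending only on $f$, such that
every closed convex hypersurface $\M$ enclosing the origin satisfies
\begin{equation}\label{coercive}
 \J(\M)+o_n\log\frac1\eps\ \ge\ \eps\log\frac{\eps\max u}{\min u}.
\end{equation}
\end{lemma}

\begin{proof}
We claim that for some $\eps\in(0,1)$ and all non-empty closed sets $A,B\subset\S^n$,
\begin{equation}\label{gap}
 x\cdot\xi\le\eps\ \text{ on }A\times B\quad\Longrightarrow\quad\mu(A)+|B|\le o_n-\eps .
\end{equation}
If not, there are counterexamples $A_j,B_j$ with $\eps=1/j$.
Along a subsequence they converge in the Hausdorff metric to non-empty closed sets $A,B$,
and $x\cdot\xi\le0$ on $A\times B$.
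Every neighbourhood of $A$ contains $A_j$ for large $j$, so $\mu(A)\ge\limsup\mu(A_j)$, and likewise for $B$.
Hence $\mu(A)+|B|\ge o_n$.
But $\omega=B^*$ is closed and convex, contains $A$, is disjoint from $B$, and satisfies $B\subset\omega^*$.
This contradicts \eqref{A2} and proves the claim.

For $s>0$ let $A_s=\{u\le\eps s\}$ and $B_s=\{\rho\ge s\}$.
By \eqref{dual}, $x\cdot\xi\le\eps$ on $A_s\times B_s$. Consider
$$h(s)=o_n-\mu(A_s)-|B_s|=\mu(\{u/\eps>s\})-|\{\rho\ge s\}| .$$
If $\eps^{-1}\min u\le s\le\max u$, both sets are non-empty, and $h(s)\ge\eps$ by \eqref{gap}.
For all other $s$ one of the sets is empty, and $h(s)\ge0$ by \eqref{A1}.
Since $\mu$ and $d\xi$ have the same total mass, Fubini's theorem gives
$$\int_{\S^n}\log\frac u\eps\,d\mu-\int_{\S^n}\log\rho\,d\xi
 =\int_0^\infty h(s)\,\frac{ds}s\ \ge\ \eps\log\frac{\eps\max u}{\min u},$$
which is \eqref{coercive}.
\end{proof}

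\begin{lemma}\label{lemC0}
On $\S^n\times[0,T)$ we have $c\le u\le r\le C$ and $c\le S\le C$.
\end{lemma}

\begin{proof}
If $q<0$, then $|\p_t\log u|\le Ce^{qt}$ by Lemma \ref{lemF}, so $\log u$ is bounded.
If $q=0$, Lemmas \ref{lemMono} and \ref{lemJ} give $\max u\le C\min u$ at each time.
The mean value of $\log\rho$ is constant and lies between $\log\min u$ and $\log\max u$,
so again $\log u$ is bounded. It remains to note that $u\le r\le\max u$ and $S=uF$.
\end{proof}

\section{A priori estimates II}

We now use the convexity of the speed to bound the principal radii.

\begin{lemma}\label{lemC2}
On $\S^n\times[0,T)$ we have $cI\le b\le CI$.
\end{lemma}

\begin{proof}
Put $a=f^{1/\alpha}r$ and $D=(\det b)^{1/n}$, so that $S=a^\alpha D^{-n}$.
As a function of $(a,D)$, the speed $S$ has Hessian
$$S\begin{pmatrix}\alpha(\alpha-1)a^{-2}&-n\alpha(aD)^{-1}\\-n\alpha(aD)^{-1}&n(n+1)D^{-2}\end{pmatrix}.$$
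The diagonal entries are positive and the determinant is $n\alpha(\alpha-n-1)S^2(aD)^{-2}\ge0$.
So this function is convex, and the chain rule gives $\Delta S\ge S(\alpha\Delta a/a-n\Delta D/D)$.
Applying $\Delta+n$ to \eqref{nflow}, we obtain
\begin{equation}\label{eqsigma}
 \sigma_t=\sigma-nS-\Delta S\le\sigma+S\Big(n\frac{\Delta D}D-\alpha\frac{\Delta a}a\Big).
\end{equation}

Let $T'<T$, and suppose that the maximum of $\sigma$ over $\S^n\times[0,T']$ is attained at a positive time.
We compute at that point, where $\sigma_t\ge0$, $\nabla\sigma=0$ and $\nabla^2\sigma\le0$.
Since $\det^{1/n}$ is concave on positive definite matrices, \eqref{Db} gives
\begin{equation}\label{DD}
 n\frac{\Delta D}D\le b^{ij}\Delta b_{ij}=b^{ij}(\sigma_{ij}+nb_{ij}-\sigma\delta_{ij})\le n^2 .
\end{equation}
Let $|b|^2=b_{ij}b_{ij}$, so that $\sigma^2/n\le|b|^2\le\sigma^2$.
Differentiating $r^2=|X|^2$ and using \eqref{DX}, we find
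$$rr_i=b_{ij}u_j,\qquad r\Delta r+|\nabla r|^2=|b|^2-u\sigma .$$
The first identity gives $|\nabla r|^2\le(1-u^2/r^2)|b|^2$. Hence
$$|\nabla r|\le\sigma,\qquad r\Delta r\ge\frac{u^2}{nr^2}\,\sigma^2-u\sigma .$$
By the product rule and Lemma \ref{lemC0}, it follows that
\begin{equation}\label{Da}
 \frac{\Delta a}a\ge c\sigma^2-C(1+\sigma).
\end{equation}
Insert \eqref{DD} and \eqref{Da} in \eqref{eqsigma}. As $c\le S\le C$, we get
$$0\le\sigma_t\le C(1+\sigma)-c\sigma^2 .$$
Thus $\sigma\le C$ on $\S^n\times[0,T)$, and so $b\le CI$.
The lower bound follows because $\det b=fr^\alpha/S\ge c$.
\end{proof}

For the higher derivatives we quote Krylov's theorem \cite[Section 5.5]{Kry87},
combined with the Schauder estimates, in the following form.
\emph{Let $u$ be a smooth solution of $u_t=G(x,u,\nabla u,\nabla^2u)$ on $\S^n\times[0,T)$, $T\le\infty$.
Suppose that $G$ is smooth on an open set which is convex in the last variable,
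that $G$ is concave in that variable, and that $(\p G/\p u_{ij})>0$.
If $(x,u,\nabla u,\nabla^2u)$ stays in a compact subset of this open set,
then every derivative of $u$ is bounded on $\S^n\times[0,T)$.}

\begin{theorem}\label{long}
The solution of \eqref{nflow} exists for all time, and $\|u(\cdot,t)\|_{C^k(\S^n)}\le C_k$ for all $k$ and $t$.
\end{theorem}

\begin{proof}
Take $G=u-fr^\alpha/\det b$ on the set $\{u>0,\ b>0\}$.
It is concave in $\nabla^2u$, since $1/\det$ is convex on positive definite matrices.
Lemmas \ref{lemC0} and \ref{lemC2} provide the compact subset, so all derivatives of $u$ are bounded.
If $T$ were finite, $u$ would extend smoothly to $t=T$ with $u\ge c$ and $b\ge cI$,
and could be continued beyond $T$.
\end{proof}

\section{Proofs of Theorems \ref{thmA}--\ref{thmC}}

We first show that the normalised flow converges, and then identify its limit.

\begin{lemma}\label{lemConv}
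The solution of \eqref{nflow} converges exponentially to a soliton.
\end{lemma}

\begin{proof}
We claim that $|F-1|\le Ce^{-\gamma t}$ for some $\gamma>0$. For $q<0$ this is Lemma \ref{lemF}.

Let $q=0$. Then \eqref{eqF} says that $F$ solves a linear equation $v_t=A^{ij}v_{ij}+B^iv_i$.
By Lemmas \ref{lemF}, \ref{lemC0} and \ref{lemC2}, $cI\le(A^{ij})\le CI$ and $|B^i|\le C$.
For such an equation the Harnack inequality of Krylov and Safonov \cite{KS81}, applied along a chain of balls,
states that every non-negative solution on $\S^n\times[t,\infty)$ satisfies
$$\max v(\cdot,t+1)\le C_0\min v(\cdot,t+2),$$
with $C_0>1$ independent of $v$ and $t$.
Let $F_-(t)$ and $F_+(t)$ be the minimum and the maximum of $F(\cdot,t)$, and let $\theta=F_+-F_-$.
By the maximum principle $F_-$ is non-decreasing and $F_+$ is non-increasing.
Apply the inequality to $F-F_-(t)$ and to $F_+(t)-F$, and add the results. This gives
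$$\theta(t)+\theta(t+1)\le C_0\big(\theta(t)-\theta(t+2)\big).$$
Hence $\theta(t+2)\le(1-C_0^{-1})\theta(t)$, and $\theta$ decays exponentially.
Since $F_-\le1\le F_+$ by Lemma \ref{lemMono}, the claim is proved.

Now $|u_t|=u|1-F|\le Ce^{-\gamma t}$, so $|u-u_\infty|\le Ce^{-\gamma t}$ for some function $u_\infty$.
By Theorem \ref{long}, $u_\infty$ is smooth, and interpolation gives
$$\|u-u_\infty\|_{C^k}\le C_k\|u-u_\infty\|_{C^0}^{1/2}\|u-u_\infty\|_{C^{2k}}^{1/2}\le C_k'e^{-\gamma t/2}.$$
In the limit $u_\infty\ge c$, $b\ge cI$ and $F\equiv1$. So $u_\infty$ is the support function of a soliton.
\end{proof}

\begin{lemma}\label{lemMin}
Every soliton minimises $\J$. Two solitons coincide if $q<0$, and differ by a dilation if $q=0$.
\end{lemma}

\begin{proof}
Let $\overline\M$ be a soliton and $\M$ any closed convex hypersurface enclosing the origin.
Denote their support and radial functions by $\bar u,\bar\rho$ and $u,\rho$, and put $\lambda=\rho/\bar\rho$.
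Let $\ell(s)=(s^q-1)/q$ if $q<0$, and $\ell(s)=\log s$ if $q=0$.
Let $x$ and $\xi$ correspond with respect to $\overline\M$. Then \eqref{dual} is an equality for $\overline\M$, so
\begin{equation}\label{chain}
 \log\frac{u(x)}{\bar u(x)}\ \ge\ \log\lambda(\xi)\ \ge\ \ell(\lambda(\xi)).
\end{equation}
By \eqref{jac} we have $f\,dx=\bar\rho^{\,q}d\xi$. Therefore
$$\J(\M)-\J(\overline\M)=\int_{\S^n}\Big(\log\frac{u(x)}{\bar u(x)}-\ell(\lambda(\xi))\Big)\bar\rho^{\,q}\,d\xi\ge0 .$$

If $\M$ is also a soliton, then $\J(\M)=\J(\overline\M)$ by symmetry,
and both inequalities in \eqref{chain} are equalities everywhere.
For $q<0$ the second one forces $\lambda\equiv1$.
For $q=0$ the first one shows that $x$ is also the normal of $\M$ at $\rho(\xi)\xi$.
The normal of a radial graph is a multiple of $\xi-\nabla\log\rho$.
Hence $\nabla\log\rho=\nabla\log\bar\rho$, and $\lambda$ is constant.
\end{proof}

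\begin{proof}[Proof of Theorems \ref{thmB} and \ref{thmC}]
We return to the original time $t$.
By Theorem \ref{long} and \eqref{rescale}, the flow \eqref{flow} has a smooth, uniformly convex solution
$\M_t=\phi(t)\widetilde\M_\tau$ on $[0,\infty)$.
Any other smooth solution agrees with it for as long as it is uniformly convex and encloses the origin.
These are open conditions which $\M_t$ always satisfies, so the two solutions agree for all time.
Since $\widetilde\M_\tau$ is bounded and $\phi(t)\to0$, $\M_t$ shrinks to the origin.
The remaining assertions are Lemmas \ref{lemConv} and \ref{lemMin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
For $f\equiv1$ the unit sphere is a soliton, so the case $\alpha>n+1$ follows from Theorem \ref{thmB}.
Let $\alpha=n+1$. Condition \eqref{A1} is clear.
Condition \eqref{A2} holds because $\omega$ and $\omega^*$ are disjoint closed proper subsets of the connected space $\S^n$,
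so that their union misses a non-empty open set.
By Theorem \ref{thmC} the limit is a sphere about the origin.
By Lemma \ref{lemMono} and the choice of $\phi_0$, the integral $\int_{\S^n}\log\rho\,d\xi$ vanishes along the normalised flow.
Hence this sphere has radius $1$.
\end{proof}

\end{document}
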